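\documentclass{llncs}

\usepackage{amsmath,amssymb,stmaryrd}

\def\fa{\forall}
\def\ex{\exists}
\def\imp{\Rightarrow}
\def\dimp{\rightsquigarrow}
\def\lra{\longrightarrow}
\def\red{\triangleright}
\def\lib{\blacktriangleright}
\def\SN{{\cal SN}}
\def\LL{{\cal L}}
\def\MM{{\cal M}}
\def\cons{\mathbin{::}}
\newcommand{\interp}[1]{\llbracket #1 \rrbracket}
\newcommand{\code}[1]{\ulcorner #1 \urcorner}
\newcommand{\tg}[1]{\underline{#1}}
\newcommand{\fst}{\mathit{fst}}
\newcommand{\snd}{\mathit{snd}}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\hd}{\mathit{hd}}
\newcommand{\tl}{\mathit{tl}}
\newcommand{\ite}{\mathit{if}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\st}{\mathit{st}}
\newcommand{\val}{\mathit{val}}
\newcommand{\var}{\mathit{var}}
\newcommand{\shift}{\mathit{shift}}
\newcommand{\Sat}{\mathit{Sat}}
\newcommand{\Run}{\mathit{Run}}
\newcommand{\Later}{\mathit{Later}}
\newcommand{\Out}{\mathit{Out}}
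\newcommand{\Same}{\mathit{Same}}
\newcommand{\Goal}{\mathit{Goal}}
\newcommand{\Cr}{\mathit{Cr}}

\begin{document}

\title{Constructive theories as theories modulo}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that every consistent, recursively axiomatized intuitionistic
theory with the disjunction property can be presented by finitely many
rewrite rules and no axioms, with strong normalization of proofs,
provided some cuts wait until their minor premise is closed. The
converse also holds.
\end{abstract}

A constructive proof of a disjunction should tell which disjunct
holds. In predicate logic, normalization ensures this: a proof without
hypotheses reduces to one that ends with an introduction. Many
axiomatic theories have the disjunction property too, but it is
usually established by realizability or with Kripke models. When a
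reduction of proofs is known, it has often been designed for the
theory at hand, as for intuitionistic set theory with replacement
\cite{Moczydlowski} or for Markov's principle \cite{AM}.

Deduction modulo \cite{DHK,DW} aims at a single notion of cut for all
theories. Axioms are traded for rewrite rules on terms and
propositions, and proofs are reduced as in pure logic. Dowek and
Werner have treated Heyting arithmetic in this way \cite{Peano}, and
they ask which other theories can be so treated. Zermelo set theory is
one of them \cite{DM}. Burel has shown that, in classical logic with
polarized rules, consistency suffices for the admissibility of cut
\cite{Burel11}, and he has given a procedure that handles a class of
intuitionistic theories \cite{Burel09}. In the intuitionistic case,
consistency, the disjunction property and the witness property are
necessary, and Dowek asks whether they are sufficient \cite{Theories}.

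If all cuts are to be eliminated, there is a familiar obstacle.
Normalization under hypotheses yields Harrop's rule, which already
fails for arithmetic with Markov's principle (Section \ref{markov}).
Our purpose is to prove that no obstacle remains once some cuts are
allowed to wait. We add to the logic a second implication, with the
same deduction rules as the first, whose cuts are reduced only when
the minor premise has no hypothesis. With this fixed notion of cut, a
recursively axiomatized theory has a finite, axiom-free, strongly
normalizing presentation \emph{if and only if it is consistent and has
the disjunction property} (Theorem \ref{main}). The second implication
is needed only inside the rewrite rules. It can also be dispensed
with, if the restriction is put on the ordinary implication instead.
So the disjunction property of such a theory can always be obtained
from normalization, and the theory always has a proofs-as-programs
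interpretation in the $\lambda$-calculus of pure logic. As in
\cite{Peano}, the language is extended and the quantifiers are
relativized. The witness property then need not be assumed.

Several ingredients are known. Reduction restricted to closed
arguments is studied by Fern\'andez, Mackie and Sinot \cite{FMS}, and a
rule that fires only on closed terms is used by P\'edrot
\cite{Pedrot}. Our self-referential rules are variants of Crabb\'e's
\cite{Crabbe}, made terminating with a device taken from a
counterexample of \cite{DW}. The use of a satisfaction predicate to
obtain finitely many axioms goes back to Kleene \cite{Kleene} and to
Craig and Vaught \cite{CV}. Our model is an algebraic form of
Smory\'nski's gluing \cite{Troelstra}. The main new step is to prove
instances of the Kreisel-Putnam and independence of premise principles
by a proof search, which cannot start before its termination is
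guaranteed.

\section{Deduction modulo}

\subsection{Propositions up to a congruence}

We work in intuitionistic predicate logic with one sort. The
proposition $\neg A$ is $A \imp \bot$. Implications associate to the
right and bind less tightly than $\wedge$ and $\vee$. A \emph{theory}
is a set of closed propositions. If it has an equality, this is an
ordinary predicate symbol, whose axioms belong to the theory. A theory
has the \emph{disjunction property} if it proves $A$ or proves $B$
whenever it proves the closed proposition $A \vee B$. It has the
\emph{witness property} if it proves $(t/x)A$, for some closed term
$t$, whenever it proves the closed proposition $\ex x~A$.

Deduction modulo has as a parameter a congruence $\equiv$ on
propositions, stable by substitution. Its rules are those of natural
deduction, with each proposition taken up to $\equiv$
\cite[Figure 1]{Peano}. For example, $\Gamma \vdash B$ follows from
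$\Gamma \vdash C$ and $\Gamma \vdash A$ as soon as
$C \equiv (A \imp B)$. The congruence is \emph{non-confusing} if
congruent non-atomic propositions always have the same head symbol and
congruent immediate subpropositions.

\begin{definition}[Atomic system]
An \emph{atomic system} is a finite set of rewrite rules $P \lra A$,
where $P$ is an atomic proposition that contains the free variables of
$A$, such that no proposition is an instance of two left-hand sides.
\end{definition}

Such a system does not rewrite terms, so distinct redexes are disjoint
and it is confluent. Since rewriting preserves the head symbol of a
non-atomic proposition, the congruence it generates is non-confusing.

Proofs are written as the proof-terms of \cite{DW,Peano}:
\[
\begin{array}{rcl}
\pi & ::= & \alpha \mid \lambda\alpha~\pi \mid (\pi~\pi')
 \mid \langle \pi,\pi' \rangle \mid \fst(\pi) \mid \snd(\pi)
 \mid i(\pi) \mid j(\pi) \mid \delta(\pi_1,\alpha\pi_2,\beta\pi_3)\\
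 & & \mid I \mid \delta_\bot(\pi) \mid \lambda x~\pi \mid (\pi~t)
 \mid \langle t,\pi \rangle \mid \delta_\ex(\pi,x\alpha\pi')
\end{array}
\]
and \emph{ordinary reduction} applies the following rules at any
position:
\[
\begin{array}{c}
((\lambda\alpha~\pi)~\sigma) \red (\sigma/\alpha)\pi \qquad
((\lambda x~\pi)~t) \red (t/x)\pi\\[2pt]
\fst(\langle \pi_1,\pi_2 \rangle) \red \pi_1 \qquad
\snd(\langle \pi_1,\pi_2 \rangle) \red \pi_2\\[2pt]
\delta(i(\pi_1),\alpha\pi_2,\beta\pi_3) \red (\pi_1/\alpha)\pi_2 \qquad
\delta(j(\pi_1),\alpha\pi_2,\beta\pi_3) \red (\pi_1/\beta)\pi_3\\[2pt]
\delta_\ex(\langle t,\pi_1 \rangle,x\alpha\pi_2) \red (t/x,\pi_1/\alpha)\pi_2
\end{array}
\]
A proof-term is \emph{closed} if it has no free proof variable. It may
have free term variables. We write $\vdash A$ when $A$ has a closed
proof modulo the congruence under consideration.

\subsection{Delayed cuts}

\begin{definition}[Delayed implication]
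We add a connective $\dimp$, a proof-term $(\pi~\sigma)_A$ and, for
$C \equiv (A \dimp B)$, the deduction rules
\[
\frac{\Gamma, \alpha : A \vdash \pi : B}{\Gamma \vdash \lambda\alpha~\pi : C}
\qquad\qquad
\frac{\Gamma \vdash \pi : C \qquad \Gamma \vdash \sigma : A}
     {\Gamma \vdash (\pi~\sigma)_A : B}
\]
To ordinary reduction we add the rule
\[
((\lambda\alpha~\pi)~\sigma)_A \red (\sigma/\alpha)\pi
\qquad \mbox{if $\sigma$ is closed.}
\]
\end{definition}

The label $A$ only records the minor premise. Term substitutions act
on it, and it has no effect on reduction. The propositions $A \dimp B$
and $A \imp B$ are provably equivalent. We call $A$ the \emph{guard}
of $A \dimp B$.

\begin{definition}[Closed reduction]
In ordinary deduction modulo, \emph{closed reduction} is ordinary
reduction with the rule
$((\lambda\alpha~\pi)~\sigma) \red (\sigma/\alpha)\pi$ restricted to
closed $\sigma$.
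\end{definition}

Up to labels and to the name of the connective, deduction modulo with
closed reduction is the fragment of the extended calculus where all
implications are delayed. Thus the next proposition covers it too.

\begin{proposition}
\label{basic}
Modulo a non-confusing congruence, reduction preserves typing, it is
locally confluent, and every closed normal proof ends with an
introduction.
\end{proposition}

\begin{proof}
By induction on derivations, typing is preserved by substitution of
terms, by substitution of proofs, and by replacing hypotheses or
conclusion with congruent propositions. In a well-typed redex,
non-confusion makes the premises of the introduction congruent to
those that the elimination expects, so the reduct has the same type.

The reduction rules are left-linear and do not overlap. A closed
argument remains closed under reduction and under substitution, so the
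residuals of a redex are redexes. Local confluence follows.

For the last claim we use induction on the proof, which is not a
variable. If it ended with an elimination, its major premise would be
closed and normal, hence an introduction, of the same connective by
non-confusion. For $\bot$ there is no such introduction. For the other
connectives the proof would be a redex since, in the case of $\dimp$,
its minor premise is closed. \qed
\end{proof}

\subsection{Presenting a theory}

Let $N$ be a unary predicate symbol. As in \cite{Peano}, the
translation $|A|$ leaves atoms unchanged, commutes with the
connectives, and relativizes the quantifiers:
\[
|\fa x~A| = \fa x~(N(x) \imp |A|) \qquad\qquad
|\ex x~A| = \ex x~(N(x) \wedge |A|)
\]

\begin{definition}[Presentation]
A \emph{presentation} of a theory $T$ in a language $\LL$ is a
non-confusing congruence, on a language containing $\LL$ and $N$, such
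that
\begin{itemize}
\item for every closed proposition $A$ of $\LL$, $T \vdash A$ if and
only if $\vdash |A|$,
\item $\vdash \ex x~N(x)$ and, for each function symbol $f$ of $\LL$,\\
$\vdash N(x_1) \imp \dots \imp N(x_n) \imp N(f(x_1,\dots,x_n))$.
\end{itemize}
\end{definition}

A presentation has no axioms. The second condition allows proofs to be
translated rule by rule. Notice that $\dimp$ does not occur in $|A|$.

\begin{theorem}
\label{main}
For a theory $T$ in a finite language, the following are equivalent.
\begin{enumerate}
\item $T$ is consistent, has the disjunction property, and its theorems
are recursively enumerable.
\item In deduction modulo with the delayed implication, $T$ has a
presentation by a finite, confluent and terminating rewrite system,
modulo which all proofs strongly normalize.
\item In ordinary deduction modulo, $T$ has a presentation by a finite,
confluent and terminating rewrite system, modulo which all proofs
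strongly normalize for closed reduction.
\end{enumerate}
\end{theorem}

It is easy to see that 2 and 3 each imply 1. The congruence is
decidable, so the theorems of $T$ can be enumerated. By Proposition
\ref{basic} there is no closed proof of $\bot$, and a closed proof of
$|A| \vee |B|$ reduces to $i(\pi)$ or $j(\pi)$, where $\pi$ proves
$|A|$ or $|B|$. Sections \ref{criterion} to \ref{cutelim} prove the
converse implications.

\section{A normalization criterion}
\label{criterion}

A delayed cut whose guard is not provable is never reduced. So, when
we define reducibility, we need not look at what lies behind such a
guard. In this section we fix an atomic system.

\begin{definition}[Component]
The \emph{components} of a proposition are defined as follows.
\begin{itemize}
\item A reducible atom has one component, its one-step reduct.
\item The components of $B \wedge C$, $B \vee C$ and $B \imp C$ are $B$
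and $C$.
\item The components of $B \dimp C$ are $B$ and $C$ if $\vdash B$.
Otherwise there are none.
\item The components of $\fa x~B$ and $\ex x~B$ are the propositions
$(t/x)B$, for all terms $t$.
\item Irreducible atoms, $\top$ and $\bot$ have no components.
\end{itemize}
The system is \emph{well-guarded} if there is no infinite sequence of
propositions in which each is followed by one of its components.
\end{definition}

\begin{theorem}[Normalization]
\label{normalization}
Modulo a well-guarded atomic system, all proofs strongly normalize.
\end{theorem}

The proof follows the reducibility method, in the form given in
\cite{DW}. It requires no quantification over candidates.

Let $\lib$ be defined like $\red$, except that
$((\lambda\alpha~\pi)~\sigma)_A$ is reduced when $\vdash A$. This
relation is finitely branching. It is stable by substitution of proofs
and, since provability is, by substitution of terms. In a well-typed
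proof-term, a closed argument $\sigma$ of $(\pi~\sigma)_A$ is a closed
proof of $A$. As $\red$ preserves typing, a $\red$-reduction sequence
issued from a proof is therefore a $\lib$-reduction sequence. It
suffices to prove that proofs belong to the set $\SN$ of proof-terms
that strongly normalize for $\lib$.

A proof-term is \emph{neutral} if it is a variable or an elimination.
A \emph{candidate} is a subset of $\SN$ that is closed under $\lib$
and contains every neutral term whose one-step reducts it contains. In
particular, it contains the proof variables.

\begin{definition}[Reducibility]
By well-founded recursion on components, $\interp{A}$ is the set of
those $\pi \in \SN$ that satisfy the following condition.
\begin{itemize}
\item If $A$ is an atom with one-step reduct $B$: $\pi \in \interp{B}$.
\item If $A = (B \imp C)$, or if $A = (B \dimp C)$ and $\vdash B$:
whenever $\pi \lib^* \lambda\alpha~\pi'$ and $\sigma \in \interp{B}$,
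we have $(\sigma/\alpha)\pi' \in \interp{C}$.
\item If $A = B \wedge C$: whenever
$\pi \lib^* \langle \pi_1,\pi_2 \rangle$, we have
$\pi_1 \in \interp{B}$ and $\pi_2 \in \interp{C}$.
\item If $A = B \vee C$: whenever $\pi \lib^* i(\pi')$, we have
$\pi' \in \interp{B}$, and whenever $\pi \lib^* j(\pi')$, we have
$\pi' \in \interp{C}$.
\item If $A = \fa x~B$: whenever $\pi \lib^* \lambda x~\pi'$, we have
$(t/x)\pi' \in \interp{(t/x)B}$ for all $t$.
\item If $A = \ex x~B$: whenever $\pi \lib^* \langle t,\pi' \rangle$,
we have $\pi' \in \interp{(t/x)B}$.
\end{itemize}
In the remaining cases there is no condition.
\end{definition}

\begin{proposition}
\label{candidates}
Each $\interp{A}$ is a candidate, and $\interp{A} = \interp{A'}$ when
$A \equiv A'$.
\end{proposition}

\begin{proof}
Both claims are proved by induction on components. For a reducible
atom, the first is the induction hypothesis. In the other cases, the
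condition concerns only the introductions to which $\pi$ reduces. It
is preserved by reduction, and a neutral term can reach an
introduction only through one of its one-step reducts.

For the second claim we may assume that $A$ rewrites to $A'$ in one
step. If $A$ is atomic, the claim holds by definition. Otherwise $A$
and $A'$ have the same head symbol and, if it is $\dimp$, their guards
are both provable or both unprovable. Each component of $A$ is equal
to the corresponding component of $A'$ or rewrites to it in one step,
and the induction hypothesis applies. \qed
\end{proof}

\begin{proposition}
\label{adequacy}
Assume $\Gamma \vdash \pi : A$. Let $\theta$ be a substitution of
terms and let $\rho$ map each hypothesis $\alpha : B$ of $\Gamma$ to
an element of $\interp{\theta B}$. Then
$\rho\theta\pi \in \interp{\theta A}$.
\end{proposition}

\begin{proof}
We use induction on the derivation, with bound variables chosen fresh.
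Proposition \ref{candidates} lets us disregard the congruence, and
settles the axiom rule.

Suppose that the last rule is an introduction. The induction
hypothesis, with bound variables mapped to themselves, shows that the
immediate subterms of $\rho\theta\pi$ are in $\SN$, hence so is
$\rho\theta\pi$. For a delayed implication whose guard is unprovable
after applying $\theta$, nothing more is required. Otherwise, a reduct
of $\rho\theta\pi$ is an introduction of the same form, whose immediate
subterms are reducts of the original ones. The required condition
follows from the induction hypothesis, where $\rho$ is extended by
$\sigma/\alpha$ for an implication and $\theta$ by $t/x$ for a
universal quantifier, because $\lib$ is stable by substitution and
candidates are closed under $\lib$.

Suppose that the last rule is an elimination. By induction hypothesis,
its premises are in their candidates, and the branches of a $\delta$
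or a $\delta_\ex$ are in $\interp{\theta A}$ for all reducible
instances of their bound variables. These properties are preserved by
reduction, and they imply that the immediate subterms are in $\SN$. We
prove that every elimination with these properties is in
$\interp{\theta A}$, by induction on the sum of the lengths of the
longest reductions of its immediate subterms. As it is neutral, it is
enough to consider its one-step reducts. A step inside a subterm
decreases the sum. After a step at the root, we conclude with the
condition that defines the candidate of the major premise and, for
$\delta$ and $\delta_\ex$, the property of the branches. For a delayed
application, with label $\theta B$, a step at the root is possible
only if $\vdash \theta B$, and in that case the condition is indeed
imposed. \qed
\end{proof}

Theorem \ref{normalization} follows by taking the identity for
$\theta$ and $\rho$.

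\section{Witnesses, trees and proof search}

From now on, $T$ is a theory in a finite language $\LL$ that satisfies
condition 1 of Theorem \ref{main}.

\subsection{Adding witnesses}

We first make the usual saturation construction \cite{Aczel}
effective.

\begin{proposition}
\label{henkin}
Let $\LL^+$ extend $\LL$ with an infinite decidable set of constants.
There is a recursively enumerable conservative extension $T^+$ of $T$
in $\LL^+$ with the disjunction and witness properties.
\end{proposition}

\begin{proof}
For a closed proposition $K$ of $\LL^+$, let $\ex K$ be obtained by
replacing the new constants with variables and quantifying them
existentially. We compute closed propositions $K_0 = \top, K_1, \dots$,
each implying the previous one, such that $T \vdash \ex K_n$. Number
the pairs of natural numbers so that $(m,j)$ receives a number
$n \geq m$. At stage $n$, consider the $j$-th closed consequence of
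$T, K_m$ in a uniform enumeration. It is a consequence of $T, K_n$.

If it is $B \vee B'$, then $T$ proves
$\ex(K_n \wedge B) \vee \ex(K_n \wedge B')$. By the disjunction
property, enumerating the theorems of $T$ yields one of the two
disjuncts, and we take $K_n \wedge B$ or $K_n \wedge B'$ for $K_{n+1}$
accordingly. If it is $\ex x~B$, we take $K_n \wedge (c/x)B$, where $c$
occurs neither in $K_n$ nor in $B$. Otherwise we take $K_n$. In all
cases $T \vdash \ex K_{n+1}$.

Let $T^+$ consist of $T$ and all the $K_n$. Each of its closed theorems
is considered at some stage, which gives the two properties. If $A$ is
a closed proposition of $\LL$ and $T, K_n \vdash A$, then
$T \vdash (\ex K_n) \imp A$ and so $T \vdash A$. \qed
\end{proof}

\subsection{Trees as names}

A \emph{tree} over a set $M$ is $\nil$, an element of $M$, or a pair
$x \cons y$ of trees. It is \emph{pure} if all its leaves are $\nil$.
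The operator $\cons$ associates to the right and $[x_1,\dots,x_n]$
stands for $x_1 \cons \dots \cons x_n \cons \nil$. The functions $\hd$
and $\tl$ are the two projections on pairs, and map leaves to $\nil$.
The tree $\ite(x,y,z)$ is $y$ if $x$ is a leaf, and $z$ otherwise.

We choose pairwise distinct pure trees as \emph{tags}: a tag $\tg{k}$
for each symbol $k$ of $\LL$, for each logical symbol of predicate
logic, and for the five names $\var$, $\shift$, $D$, $\Cr$, $W$.

Let $\LL^+$ have a new constant $c_t$ for each pure tree $t$ that is
not of the form $[\tg{f},t_1,\dots,t_n]$ with $f$ an $n$-ary function
symbol of $\LL$. We fix a theory $T^+$ as in Proposition \ref{henkin}.
Each pure tree $t$ names a closed term $t^\circ$ of $\LL^+$, defined by
$[\tg{f},t_1,\dots,t_n]^\circ = f(t_1^\circ,\dots,t_n^\circ)$ and by
$t^\circ = c_t$ in the other cases. Every closed term has a name.

Trees also code terms and propositions, in de Bruijn notation.

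\begin{definition}[Decoding]
Each tree $u$ codes a term $u^\sharp$, and each tree $a$ a proposition
$a^\flat$, whose free variables are among $v_0, v_1, \dots$
\begin{itemize}
\item $[\tg{\var}]^\sharp = v_0$, and $[\tg{\shift},u]^\sharp$ is
$u^\sharp$ with each $v_i$ replaced by $v_{i+1}$.
\item $[\tg{f},u_1,\dots,u_n]^\sharp = f(u_1^\sharp,\dots,u_n^\sharp)$
and $[\tg{P},u_1,\dots,u_n]^\flat = P(u_1^\sharp,\dots,u_n^\sharp)$,
for $n$-ary symbols $f$ and $P$ of $\LL$.
\item $[\tg{\top}]^\flat = \top$, $[\tg{\bot}]^\flat = \bot$, and
$[\tg{\ast},a,b]^\flat = a^\flat \ast b^\flat$ for
$\ast \in \{\wedge,\vee,\imp\}$.
\item For $Q \in \{\fa,\ex\}$, $[\tg{Q},a]^\flat$ is $Qx~B$, where $B$
is $a^\flat$ with $v_0$ replaced by a fresh variable $x$ and each
$v_{i+1}$ by $v_i$.
\item In the other cases, $u^\sharp = c_{\nil}$ and $a^\flat = \bot$.
\end{itemize}
For a pure tree $d$, the closed proposition $F(d)$ is $\hd(d)^\flat$
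with each $v_i$ replaced by $\hd(\tl^{i+1}(d))^\circ$.
\end{definition}

Thus $F(a \cons e)$ is the proposition coded by $a$, in the
environment $e$. In particular $F([\tg{\vee},a,b] \cons e)$ is
$F(a \cons e) \vee F(b \cons e)$, and the closed instances of the
existential proposition $F([\tg{\ex},a] \cons e)$ are the propositions
$F(a \cons w \cons e)$ for pure $w$.

Conversely, a term or a proposition $A$ of $\LL$ has a pure code
$\code{A}$, relative to any list $x_0,\dots,x_{n-1}$ of distinct
variables that contains its free variables. The variable $x_i$ is
coded by $i$ shifts of $[\tg{\var}]$, and $Qy~B$ by
$[\tg{Q},\code{B}]$, where $B$ is coded relative to
$y,x_0,\dots,x_{n-1}$. For a closed proposition $A$ and the empty
list, $F(\code{A} \cons \nil) = A$.

\subsection{A machine that searches for proofs}

\begin{definition}[The function $\chi$]
The partial computable function $\chi$ on pure trees is defined as
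follows.
\begin{itemize}
\item On $[\tg{\vee},a,b] \cons e$, enumerate the theorems of $T^+$
until $F(a \cons e)$ or $F(b \cons e)$ appears. Return $\nil$ if it is
the former, and $\nil \cons \nil$ otherwise.
\item On $[\tg{\ex},a] \cons e$, search for a pure tree $w$ and a proof
of $F(a \cons w \cons e)$ in $T^+$. Return $w$.
\item On any other tree, return $\nil$.
\end{itemize}
\end{definition}

The disjunction and witness properties of $T^+$ give
\begin{equation}
\label{halts}
\mbox{if $T^+ \vdash F(d)$, then $\chi(d)$ is defined.}
\end{equation}

Every partial computable function on pure trees is computed by a
program with finitely many registers, conditional jumps, and
assignments that use $\nil$, $\cons$, $\hd$ and $\tl$ \cite{Jones}.
Take such a program for $\chi$. Represent a configuration by
$l \cons r$, where $l \neq \nil$ is the number of the current
instruction, in unary, and $r$ is the list of the registers. Add a
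first instruction, with number $\nil \cons \nil$, that builds this
list from the input, and a last one that produces $\nil \cons w$, where
$w$ is the result. One step of computation is then given by a term
$\st(s)$, built from the variable $s$ with $\nil$, $\cons$, $\hd$,
$\tl$ and $\ite$.

The \emph{run} on a pure tree $d$ is the sequence defined by
$s_0 = (\nil \cons \nil) \cons d$ and $s_{i+1} = \st(s_i)$, stopped at
the first $s_n$ such that $\hd(s_n) = \nil$. It is finite exactly when
$\chi(d)$ is defined. In that case $\chi(d) = \tl(s_n)$ and, the
machine being deterministic, the states of the run are pairwise
distinct.

\section{The theory $T_{\lra}$}

The presentation uses a proposition symbol $G$, and we write $\Box A$
for $G \imp A$. The proposition $G$ will not be provable, but the
theorems of $T$ will be provable under the hypothesis $G$. We shall
then discharge this hypothesis, by proving $\Box|A| \imp |A|$. The
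difficult cases are $\vee$ and $\ex$, and for these we run the
machine.

\subsection{The rewrite rules}

The language of $T_{\lra}$ extends $\LL$ with the function symbols
$\nil$, $\cons$, $\hd$, $\tl$, $\ite$ and $\ev$, the proposition symbol
$G$, the predicate symbols $N$, $\doteq$, $\varepsilon$, $\Sat$,
$\Run$, $\Later$ and $\Out$, and a copy $P'$ of each predicate symbol
$P$ of $\LL$. Pure trees are closed terms of this language. We use the
following abbreviations.
\[
\begin{array}{rcl}
\Same(p,k) & := & \fa q~(q \doteq p \imp q \doteq k)\\
V(k) & := & \fa b~\bigl(\fa p~(\Same(p,k) \dimp \varepsilon(p,\nil) \imp
 \varepsilon(p,b)) \imp \varepsilon(k,b)\bigr)\\
D(x) & := & V([\tg{D},x])\\
\Cr & := & V([\tg{\Cr}])\\
W(d,s) & := & V([\tg{W},d,s])\\
X(d,s,s') & := & \Box(\Sat(d) \wedge \Later(d,s,s'))\\
\Goal(d) & := & G \vee \ex w~(D(w) \wedge \Box\Out(d,w))
\end{array}
\]
The proposition $V(k)$ is an irreducible equivalent of
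$\varepsilon(k,\nil)$. Its only purpose is to make the rewrite system
terminate.

\begin{definition}[The proposition $U$]
The proposition $U$ is the conjunction of the universal closures of
the following finitely many propositions, where $f$ and $P$ range over
the symbols of $\LL$.
\begin{itemize}
\item[(a)] The axioms of equality for $\doteq$, with respect to all the
function symbols and to the predicate symbols $\doteq$, $P'$, $\Sat$,
$\Run$, $\Later$ and $\Out$.
\item[(b)] The equations
\[
\begin{array}{c}
\hd(\nil) \doteq \nil \qquad \tl(\nil) \doteq \nil \qquad
\hd(x \cons y) \doteq x \qquad \tl(x \cons y) \doteq y\\
\ite(\nil,y,z) \doteq y \qquad \ite(x \cons x',y,z) \doteq z\\
f(x_1,\dots,x_n) \doteq [\tg{f},x_1,\dots,x_n]\\
\ev([\tg{\var}],e) \doteq \hd(e) \qquad
\ev([\tg{\shift},u],e) \doteq \ev(u,\tl(e))\\
\ev([\tg{f},u_1,\dots,u_n],e) \doteq f(\ev(u_1,e),\dots,\ev(u_n,e))
\end{array}
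\]
\item[(c)] The clauses of satisfaction, for
$\ast \in \{\wedge,\vee,\imp\}$ and $Q \in \{\fa,\ex\}$,
\[
\begin{array}{c}
\Sat([\tg{P},u_1,\dots,u_n] \cons e) \Leftrightarrow
 P'(\ev(u_1,e),\dots,\ev(u_n,e))\\
\Sat([\tg{\top}] \cons e) \Leftrightarrow \top \qquad
\Sat([\tg{\bot}] \cons e) \Leftrightarrow \bot\\
\Sat([\tg{\ast},a,b] \cons e) \Leftrightarrow
 (\Sat(a \cons e) \ast \Sat(b \cons e))\\
\Sat([\tg{Q},a] \cons e) \Leftrightarrow Qx~\Sat(a \cons x \cons e)
\end{array}
\]
\item[(d)] The description of the machine
\[
\begin{array}{c}
D(d) \imp \Run(d,(\nil \cons \nil) \cons d)\\
\Run(d,s) \wedge \hd(s) \doteq \nil \imp \Out(d,\tl(s))\\
\Run(d,s) \wedge \hd(s) \doteq y \cons z \imp \Later(d,s,\st(s))\\
\Later(d,s,s') \imp \Run(d,s')\\
\Later(d,s,s') \wedge \Later(d,s',s'') \imp \Later(d,s,s'')
\end{array}
\]
\item[(e)] The correctness of its results
\[
\begin{array}{c}
\Out([\tg{\vee},a,b] \cons e,\nil) \imp \Sat(a \cons e)\\
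\Out([\tg{\vee},a,b] \cons e,y \cons z) \imp \Sat(b \cons e)\\
\Out([\tg{\ex},a] \cons e,w) \imp \Sat(a \cons w \cons e)
\end{array}
\]
\end{itemize}
\end{definition}

\begin{definition}[The theory $T_{\lra}$]
The theory $T_{\lra}$ consists of the following rewrite rules, with
one rule (R1) for each predicate symbol $P$ of $\LL$.
\begin{align}
P(x_1,\dots,x_n) & \lra \Box P'(x_1,\dots,x_n) \tag{R1}\\
N(x) & \lra G \vee D(x) \tag{R2}\\
\varepsilon([\tg{D},x],\nil) & \lra \Box(x \doteq \nil) \vee
 \ex y \ex z~\bigl(\Box(x \doteq y \cons z) \wedge {} \notag\\
 & \qquad\qquad\qquad (\Box(x \doteq y \cons z) \dimp D(y) \wedge D(z))\bigr)
 \tag{R3}\\
\varepsilon([\tg{\Cr}],\nil) & \lra
 (G \dimp \Cr \imp U) \wedge (\neg G \dimp \Cr \imp \bot) \tag{R4}\\
\varepsilon([\tg{W},d,s],\nil) & \lra
 \fa s'~(X(d,s,s') \dimp W(d,s') \imp D(s') \imp \Goal(d)) \tag{R5}
\end{align}
\end{definition}

Rule (R3) defines the pure trees, (R4) is a double instance of
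Crabb\'e's rule, and (R5) provides recursion along a run. The axioms of
$T$ enter only through the term $\st$.

\begin{proposition}
\label{convergent}
The system $T_{\lra}$ is atomic, confluent and terminating.
\end{proposition}

\begin{proof}
The left-hand sides have no common instance. The symbols $P$ and $N$
do not occur in the right-hand sides, and $\varepsilon$ occurs there
only within propositions $V(k)$. In these, each atom
$\varepsilon(\cdot,\cdot)$ has a bound variable as one of its
arguments, and so is not a redex. Hence all instances of the
right-hand sides are normal, and each step decreases the number of
reducible atoms. \qed
\end{proof}

\subsection{$T_{\lra}$ extends $T$}
\label{extension}

In this subsection, provability is modulo $T_{\lra}$. Since only
provability is at stake, we reason with $\dimp$ as with $\imp$.

\begin{proposition}
\label{unfold}
The proposition $V(k) \Leftrightarrow \varepsilon(k,\nil)$ is provable.
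Hence $D(x)$, $\Cr$ and $W(d,s)$ are provably equivalent to the
right-hand sides of (R3), (R4) and (R5).
\end{proposition}

\begin{proof}
From $V(k)$, take $\nil$ for $b$: the antecedent is then trivially
provable. Conversely, assume $\varepsilon(k,\nil)$ and the antecedent,
for some $b$. Take $k$ for $p$. As $\Same(k,k)$ is provable, we get
$\varepsilon(k,b)$. \qed
\end{proof}

\begin{proposition}
\label{crabbe}
The propositions $\Box U$ and $\neg\neg G$ are provable.
\end{proposition}

\begin{proof}
Assume $G$ and $\Cr$. Unfolding $\Cr$ and applying its first conjunct
to both hypotheses, we get $U$. This proves $G \dimp \Cr \imp U$. The
proposition $\neg G \dimp \Cr \imp \bot$ is proved in the same way.
Together they give $\Cr$, hence $G \imp U$ and $\neg G \imp \bot$. \qed
\end{proof}

So, to deduce $\Box B$ from $\Box A_1,\dots,\Box A_n$, it is enough to
deduce $B$ from $A_1,\dots,A_n$, $G$ and $U$. We call this reasoning
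\emph{under $G$}.

\begin{proposition}
\label{data}
The following propositions are provable.
\begin{enumerate}
\item $D(x) \Leftrightarrow \Box(x \doteq \nil) \vee
\ex y \ex z~(\Box(x \doteq y \cons z) \wedge D(y) \wedge D(z))$.
\item $D(x_1) \imp \dots \imp D(x_n) \imp D(t)$, for each term $t$ that
does not contain $\ev$ and whose variables are among $x_1,\dots,x_n$.
\item $N(\nil)$ and
$N(x_1) \imp \dots \imp N(x_n) \imp N(f(x_1,\dots,x_n))$, for $f$ in
$\LL$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item 1 follows from Proposition \ref{unfold}. Reasoning under $G$ on
the two equations of item 1, we get
$\Box(x \doteq x') \imp D(x) \imp D(x')$, which we call transport.

For item 2, it suffices to treat each function symbol. For $\nil$ and
$\cons$, use item 1 and the reflexivity of $\doteq$. For $\hd(x)$,
$\tl(x)$ and $\ite(x,y,z)$, distinguish the two cases that item 1
gives for $D(x)$. In each of them, (b) shows under $G$ that the term is
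equal to one that is known to satisfy $D$, and transport applies. For
$f$ in $\LL$, transport $D([\tg{f},x_1,\dots,x_n])$ along its equation
in (b).

Item 3 follows from item 2 and (R2): if one of the hypotheses $N(x_i)$
yields $G$, the conclusion is immediate. \qed
\end{proof}

\begin{proposition}
\label{tarski}
Let $A$ be a proposition of $\LL$, coded relative to
$x_0,\dots,x_{n-1}$, and let $e = [x_0,\dots,x_{n-1}]$. Then
$\vdash \Box(\Sat(\code{A} \cons e) \Leftrightarrow |A|)$.
\end{proposition}

\begin{proof}
We reason under $G$. Then $N(x)$ holds for all $x$ by (R2), and $P$ is
equivalent to $P'$ by (R1). By induction on a term $t$, the equations
(b) give $\ev(\code{t},e) \doteq t$. The equivalence follows by
induction on $A$, with (a) and (c). \qed
\end{proof}

\begin{proposition}
\label{boxed}
If $A$ is a closed theorem of $T$, then $\vdash \Box|A|$.
\end{proposition}

\begin{proof}
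Let $d = [\tg{\vee},\code{A},\code{A}] \cons \nil$. By (\ref{halts}),
the run $s_0,\dots,s_n$ on $d$ is finite. We have $D(d)$ by Proposition
\ref{data}. Under $G$, (a) and (b) prove every true equation between
closed terms built with $\nil$, $\cons$, $\hd$, $\tl$ and $\ite$. So
(d) gives successively $\Run(d,s_0), \dots, \Run(d,s_n)$ and
$\Out(d,\chi(d))$. Whether $\chi(d)$ is $\nil$ or $\nil \cons \nil$,
(e) gives $\Sat(\code{A} \cons \nil)$, and Proposition \ref{tarski}
gives $|A|$. \qed
\end{proof}

The next proposition is the heart of the construction. Its proof
describes a loop that runs the machine and obtains its next iteration
by self-application.

\begin{proposition}
\label{search}
The proposition $D(d) \imp \Box\Sat(d) \imp \Goal(d)$ is provable.
\end{proposition}

\begin{proof}
We first prove
\begin{equation}
\label{step}
\Box\Sat(d) \imp \Box\Run(d,s) \imp D(s) \imp W(d,s) \imp \Goal(d)
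\end{equation}
Assume the four hypotheses. By Proposition \ref{data} we have
$D(\hd(s))$, $D(\tl(s))$ and $D(\st(s))$, and the first of these gives
two cases.

If $\Box(\hd(s) \doteq \nil)$, then $\Box\Out(d,\tl(s))$ by (d), and
$\Goal(d)$ holds with the witness $\tl(s)$.

If $\Box(\hd(s) \doteq y \cons z)$, then $X(d,s,\st(s))$ by (d). By the
transitivity of $\Later$ under $G$, the proposition $X(d,\st(s),s')$
implies $X(d,s,s')$, for all $s'$. Unfolding both sides, we see that
$W(d,s)$ implies $W(d,\st(s))$. We now unfold $W(d,s)$, take $\st(s)$
for $s'$, and apply the result to $X(d,s,\st(s))$, $W(d,\st(s))$ and
$D(\st(s))$. This gives $\Goal(d)$ and proves (\ref{step}).

Next we prove $W(d,s)$, for all $d$ and $s$. Assume $X(d,s,s')$,
$W(d,s')$ and $D(s')$. The first hypothesis gives $\Box\Sat(d)$ and, by
(d), $\Box\Run(d,s')$. So (\ref{step}), at $s'$, gives $\Goal(d)$, as
required.

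Finally, assume $D(d)$ and $\Box\Sat(d)$, and let
$s = (\nil \cons \nil) \cons d$. We have $\Box\Run(d,s)$ by (d), $D(s)$
by Proposition \ref{data}, and $W(d,s)$. We conclude with (\ref{step}).
\qed
\end{proof}

\begin{proposition}
\label{stable}
If the free variables of a proposition $A$ of $\LL$ are among
$x_0,\dots,x_{n-1}$, then
$\vdash D(x_0) \imp \dots \imp D(x_{n-1}) \imp \Box|A| \imp |A|$.
\end{proposition}

\begin{proof}
We use induction on $A$. Assume the $D(x_i)$ and $\Box|A|$.
\begin{itemize}
\item If $A$ is atomic, it is congruent to a proposition $\Box B$, and
$\Box\Box B$ implies $\Box B$. The case of $\top$ is trivial. For
$\bot$, the hypothesis is $\neg G$ and we use Proposition \ref{crabbe}.
\item If $A = B \wedge C$, we have $\Box|B|$ and $\Box|C|$, and we use
the induction hypothesis. If $A = (B \imp C)$, assume $|B|$. We get
$\Box|C|$, hence $|C|$ by induction hypothesis.
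\item If $A = \fa y~B$, assume $N(y)$. We get $\Box|B|$, and by (R2)
either $G$ or $D(y)$. In the first case $|B|$ is immediate, and in the
second it follows from the induction hypothesis.
\item If $A$ is $B \vee C$ or $\ex y~B$, let $e = [x_0,\dots,x_{n-1}]$
and $d = \code{A} \cons e$. Propositions \ref{data} and \ref{tarski}
give $D(d)$ and $\Box\Sat(d)$, so Proposition \ref{search} gives
$\Goal(d)$. If $G$ holds, $|A|$ follows from $\Box|A|$. Otherwise we
have a $w$ such that $D(w)$ and $\Box\Out(d,w)$.

For $B \vee C$, distinguish the two cases of $D(w)$. By (a), (e) and
Proposition \ref{tarski}, we get $\Box|B|$ in the first and $\Box|C|$
in the second. The induction hypothesis gives $|B|$ or $|C|$.

For $\ex y~B$, (e) gives $\Box\Sat(\code{B} \cons w \cons e)$, hence
$\Box(w/y)|B|$ by Proposition \ref{tarski}. As $D(w)$ holds, the
induction hypothesis gives $(w/y)|B|$, and (R2) gives $N(w)$. \qed
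\end{itemize}
\end{proof}

Propositions \ref{boxed} and \ref{stable} show that $\vdash |A|$ for
every closed theorem $A$ of $T$.

\subsection{The extension is conservative}
\label{model}

We use models valued in a complete Heyting algebra, as in
\cite[Section 2]{Peano}, and interpret $\dimp$ like $\imp$. If the two
sides of each rewrite rule have the same value under all assignments,
then every proposition that has a closed proof takes the greatest
value, by induction on derivations. We also use the strong form of
completeness: \emph{every theory has such a model in which the valid
propositions are exactly the provable ones}
\cite{RS}, \cite[Chapter 13]{TvD}.

Let $\MM$ be such a model of $T^+$, with domain $M$ and algebra $H$.
Write $\|A\|^\MM_\phi$ for values in $\MM$, and $0$ and $g$ for the
least and greatest elements of $H$. They are distinct because $T^+$ is
consistent.

Let $H^+$ be $H$ with a new greatest element $1$. It is a complete
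Heyting algebra. Its implication $a \rightarrow b$ is $1$ if
$a \leq b$, it is $b$ if $a = 1$, and it is computed in $H$ otherwise.
In particular
\begin{equation}
\label{box}
g \rightarrow a = 1 \mbox{ if } a \geq g, \qquad
g \rightarrow a = a \mbox{ otherwise.}
\end{equation}
The map $h$ from $H^+$ to $H$ that sends $1$ to $g$ and fixes $H$
preserves implication and all meets and joins.

Let $E$ be the set of trees over $M$. We define a surjection $\val$
from $E$ to $M$. It is the identity on $M$. It maps
$[\tg{f},x_1,\dots,x_n]$ to the value in $\MM$ of $f$ at
$\val(x_1),\dots,\val(x_n)$. It maps any other pure tree $t$ to the
value of $c_t$, and the remaining trees to an arbitrary element. For
pure $t$, we thus have $\val(t) = \|t^\circ\|^\MM$. For $e \in E$, let
$\phi_e$ assign $\val(\hd(\tl^i(e)))$ to $v_i$.

\begin{definition}[The model of $T_{\lra}$]
The domain is $E$ and the algebra is $H^+$. Values in this model are
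written $\|\cdot\|_\phi$.
\begin{itemize}
\item The symbols $\nil$, $\cons$, $\hd$, $\tl$ and $\ite$ denote the
operations on trees. A symbol $f$ of $\LL$ maps $x_1,\dots,x_n$ to
$[\tg{f},x_1,\dots,x_n]$. The function $\ev$ is defined by recursion on
its first argument, using its equations in (b), and is $\nil$ where none
of them applies.
\item $G$ denotes $g$. The value of $P'$ at $x_1,\dots,x_n$ is the value
$a \in H$ of $P$ in $\MM$ at $\val(x_1),\dots,\val(x_n)$, and that of
$P$ is $g \rightarrow a$.
\item The value of $N$ is $1$ on pure trees and $g$ elsewhere.
\item The value of $\Sat$ at $d$ is
$\|\hd(d)^\flat\|^\MM_{\phi_{\tl(d)}}$.
\item The other predicates take the values $1$ and $0$ only. The symbol
$\doteq$ denotes identity. $\Run(d,s)$ holds if $d$ is pure and $s$
occurs in its run. $\Later(d,s,s')$ holds if $d$ is pure and its run
has states $s_i = s$ and $s_j = s'$ with $i < j$. $\Out(d,w)$ holds if
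$d$ is pure and $\chi(d) = w$. Lastly, $\varepsilon(k,b)$ holds unless
$k = [\tg{D},x]$ with $x$ not pure.
\end{itemize}
\end{definition}

The value of $\Same(p,k)$ is $1$ if $p = k$ and $0$ otherwise. As
$\varepsilon$ ignores its second argument, $V(k)$ has the value of
$\varepsilon(k,\nil)$. So $\Cr$ and $W(d,s)$ have the value $1$, and
$D(x)$ has the value $1$ if $x$ is pure and $0$ otherwise. For pure
$d$, the value of $\Sat(d)$ is $\|F(d)\|^\MM$, which is $g$ exactly
when $T^+ \vdash F(d)$. With (\ref{halts}) and (\ref{box}), this gives
\begin{equation}
\label{guard}
\begin{array}{l}
\mbox{if $X(d,s,s')$ has the value $1$, then $d$ is pure, its run is finite,}\\
\mbox{and $s'$ comes strictly after $s$ in this run.}
\end{array}
\end{equation}

\begin{proposition}
\label{valid}
The two sides of each rule of $T_{\lra}$ have the same value.
\end{proposition}

\begin{proof}
We first check that $\|U\| \geq g$, that is, $h(\|U\|) = g$. Since $h$
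preserves all the operations, it suffices to check each conjunct in the
model valued in $H$ that is obtained by applying $h$ to the predicates.
The conjuncts (a) and (b) hold because $\doteq$ is identity. By
induction on $u$, we have $\val(\ev(u,e)) = \|u^\sharp\|^\MM_{\phi_e}$,
which gives the atomic clauses of (c). The other clauses follow from
the definition of $a^\flat$, and for the quantifiers from the
surjectivity of $\val$. The conjuncts (d) hold by the definition of a
run, the last one because the machine is deterministic. The conjuncts
(e) hold because $\chi$ returns only after it has found a proof in
$T^+$ of the corresponding proposition.

Rules (R1) and (R2) hold by definition. By (\ref{box}), $\Box$ fixes
$0$ and $1$. So the right-hand side of (R3) has the value $1$ if $x$ is
$\nil$ or a pair of pure trees, and $0$ otherwise, like its left-hand
side. Both sides of (R4) have the value $1$, because $\|U\| \geq g$ and
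$\|\neg G\| = 0$.

The left-hand side of (R5) has the value $1$, so it is enough to show
that the value of $X(d,s,s')$ is at most that of $\Goal(d)$. The latter
is at least $g$, which settles the case where the former is not $1$. In
the other case, $\chi(d)$ is defined by (\ref{guard}). It is a pure
tree, and so $\Goal(d)$ has the value $1$. \qed
\end{proof}

\begin{proposition}
\label{presentation}
For every proposition $A$ of $\LL$ and every assignment $\phi$ in $E$,
we have $h(\|\,|A|\,\|_\phi) = \|A\|^\MM_{\val \circ \phi}$. The system
$T_{\lra}$ is a presentation of $T$.
\end{proposition}

\begin{proof}
The equality is proved by induction on $A$. The function $\val$
commutes with the function symbols of $\LL$ and is surjective, the map
$h$ sends $g \rightarrow a$ to $a$ for $a \in H$, and it sends every
value of $N$ to $g$.

If $A$ is closed and $\vdash |A|$, then $|A|$ has the value $1$ by
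Proposition \ref{valid}. So $A$ is valid in $\MM$ and provable in
$T^+$, hence in $T$. The converse was proved in Section
\ref{extension}, and the conditions on $N$ are in Proposition
\ref{data}. \qed
\end{proof}

\section{Cut elimination}
\label{cutelim}

The same model tells us which guards can be provable. For a term $t$,
let $\bar{t}$ be its value when all variables are assigned $\nil$. The
function symbols preserve purity, so $\bar{t}$ is a pure tree.

\begin{proposition}
\label{guards}
Modulo $T_{\lra}$, for all terms $p$, $k$, $t$, $u$, $u'$, $d$, $s$ and
$s'$,
\begin{enumerate}
\item neither $G$ nor $\neg G$ is provable,
\item if $\vdash \Same(p,k)$, then $\bar{p} = \bar{k}$,
\item if $\vdash \Box(t \doteq u \cons u')$, then
$\bar{t} = \bar{u} \cons \bar{u}'$,
\item if $\vdash X(d,s,s')$, then the run on $\bar{d}$ is finite and
$\bar{s}'$ comes strictly after $\bar{s}$ in it.
\end{enumerate}
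\end{proposition}

\begin{proof}
A provable proposition has the value $1$ under every assignment. The
values of $G$ and $\neg G$ are $g$ and $0$. The other items follow from
the value of $\Same$, from (\ref{box}) and from (\ref{guard}). \qed
\end{proof}

\begin{proposition}
\label{wellguarded}
The system $T_{\lra}$ is well-guarded.
\end{proposition}

\begin{proof}
We give each pure tree an ordinal rank. The rank of $[\tg{D},x]$ is the
size of $x$. If the run $s_0,\dots,s_n$ on $d$ is finite, the rank of
$[\tg{W},d,s_i]$ is $\omega + (n-i)$. All other trees have rank $0$.

Suppose that there is an infinite sequence of propositions, each
followed by one of its components. A step that does not rewrite an atom
decreases the number of logical symbols, so infinitely many steps
rewrite an atom. After the first of these, only (R3), (R4) and (R5) are
used, since $P$ and $N$ do not occur in the right-hand sides. Let
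$\varepsilon(k,\nil)$ and $\varepsilon(k',\nil)$ be two atoms that are
rewritten consecutively. We show that $\bar{k}'$ has a smaller rank
than $\bar{k}$, which is a contradiction.

Between these two atoms, the sequence descends through an instance of a
right-hand side, and it must pass through a proposition $V(l)$. From
there it either reaches an instance of $\varepsilon(l,b)$, and then
$k' = l$, or it passes a provable guard $\Same(k',l)$. In both cases
$\bar{k}' = \bar{l}$, by Proposition \ref{guards}. Moreover, in the
right-hand sides of (R3), (R4) and (R5), every occurrence of $V$ lies
in the conclusion of one of the delayed implications displayed in the
rule. The corresponding instance of its guard is therefore provable,
and we apply Proposition \ref{guards} again.
\begin{itemize}
\item For (R4), this is impossible.
\item For (R3), we have $k = [\tg{D},t]$, and $l$ is $[\tg{D},u]$ or
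$[\tg{D},u']$, where $\bar{t} = \bar{u} \cons \bar{u}'$. The rank
decreases.
\item For (R5), we have $k = [\tg{W},d,s]$, the run on $\bar{d}$ is
finite and it contains $\bar{s}$, so the rank of $\bar{k}$ is infinite.
Either $l$ has the form $[\tg{D},u]$, and the rank of $\bar{l}$ is
finite, or $l = [\tg{W},d,s']$ with $\bar{s}'$ strictly after
$\bar{s}$. The rank decreases in both cases. \qed
\end{itemize}
\end{proof}

We can now complete the proof of Theorem \ref{main}. Propositions
\ref{convergent}, \ref{presentation} and \ref{wellguarded}, with
Theorem \ref{normalization}, show that 1 implies 2.

To obtain 3, replace $\imp$ by $\dimp$ everywhere, in the rules, in the
abbreviations and in the translation. The proofs of Section
\ref{extension} use only the deduction rules, which the two
implications share, and the model of Section \ref{model} does not
distinguish them. The proof of Proposition \ref{wellguarded} uses the
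fact that certain implications are delayed, and never that the others
are not. So all these results hold for the new system, and its proofs
strongly normalize. Renaming $\dimp$ as $\imp$ and erasing the labels
turns it into a presentation of $T$ in ordinary deduction modulo. Every
proof in this presentation comes from a labelled proof, and each of its
closed reduction sequences comes from a reduction sequence of that
proof. Hence 1 implies 3.

\begin{remark}
By Proposition \ref{basic} and Newman's lemma, normal forms are unique.
In statement 2, all the cuts on the usual connectives and quantifiers
are eliminated, under any hypotheses. A normal proof may still contain
delayed cuts, but only with a minor premise that depends on a
hypothesis.
\end{remark}

\section{Applications}

\subsection{Proofs as programs}

Theorem \ref{main} applies to Heyting arithmetic extended with Markov's
principle MP, with the extended Church's thesis ECT$_0$, or with both,
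as these theories are consistent and have the disjunction property
\cite{Troelstra,TvD}. Granting their consistency, it applies to the set
theories CZF and IZF with collection, whose disjunction property is
proved in \cite{Rathjen} and \cite{Beeson}. Notice that in CZF
witnesses are not always definable \cite{Swan}. When a theory has
witnesses of its own, reduction computes them.

\begin{proposition}
\label{witness}
Assume that $T$ also has the witness property. Then $T_{\lra}$ can be
chosen so that, for closed $\ex x~A$, every closed proof of $|\ex x~A|$
reduces to a pair $\langle t,\pi \rangle$ such that $T \vdash (u/x)A$,
where $u$ is the term $\bar{t}^{\,\circ}$ with the new constants
replaced by a fixed closed term of $\LL$.
\end{proposition}

\begin{proof}
The witness property, applied to $\ex x~\top$, gives a closed term of
$\LL$. Let $T^+$ be the set of closed propositions of $\LL^+$ that
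become theorems of $T$ when the new constants are replaced by this
term. It has the properties stated in Proposition \ref{henkin}, and we
have used no others. The normal form of the proof is a pair
$\langle t,\pi \rangle$ by Proposition \ref{basic}, and so
$\vdash (t/x)|A|$. By Proposition \ref{presentation}, $A$ takes the
value $g$ in $\MM$ when $x$ is assigned $\val(\bar{t})$. Hence
$T^+ \vdash (\bar{t}^{\,\circ}/x)A$. \qed
\end{proof}

By a theorem of Friedman \cite{Friedman}, a recursively enumerable
extension of Heyting arithmetic, in the same language, that has the
disjunction property also has the witness property. Thus, for every
consistent such theory, a closed proof of $|\fa x \ex y~A|$, applied to
a numeral $n$ and to a proof of $N(n)$, computes a witness for
$\ex y~(n/x)A$ with the reduction rules of pure logic. These programs
perform proof search, and we make no claim about their efficiency.

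\subsection{Markov's principle}
\label{markov}

It remains to see that the restriction on reduction cannot be removed
from Theorem \ref{main}. The argument is the standard derivation of
Harrop's rule \cite{Harrop} from normalization.

\begin{proposition}
No consistent, recursively enumerable extension $T$ of
$\mbox{HA} + \mbox{MP}$ has a presentation in ordinary deduction modulo
where every proof has a normal form for ordinary reduction.
\end{proposition}

\begin{proof}
For $i = 0, 1$, let $S_i(n)$ be the usual $\Sigma_1$ proposition saying
that the $n$-th program, on input $n$, halts with result $i$. Heyting
arithmetic proves $\neg(S_0(n) \wedge S_1(n))$, and it proves $S_i(n)$
when this is true. There is an $n$ such that $T$ refutes neither
$S_0(n)$ nor $S_1(n)$. Otherwise some program would map each $n$ to an
$i$ such that $T \vdash \neg S_i(n)$, and applying it to its own number
would show $T$ to be inconsistent. Fix such an $n$, omit it from the
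notation, and let $B = S_0 \vee S_1$. By Markov's principle,
$T \vdash \neg\neg B \imp B$.

Suppose that there is a presentation as in the statement, and take a
normal proof of $|B|$ from the hypothesis $\alpha : \neg\neg|B|$. If it
ends with an introduction, then some $|S_i|$ is provable from $\alpha$.
If not, follow the major premises upwards. The context does not change
and, by normality and non-confusion, we meet no introduction, so we
arrive at $\alpha$. By non-confusion, $\alpha$ is not the whole proof,
and the first elimination applied to it proves $\bot$. So again some
$|S_i|$ is provable from $\alpha$. It follows that
$T \vdash \neg\neg B \imp S_i$. Then $T$ proves $S_{1-i} \imp S_i$, and
hence $\neg S_{1-i}$, against the choice of $n$. \qed
\end{proof}

Arithmetic with Markov's principle therefore has no presentation in
which all cuts can be eliminated. By Theorem \ref{main} it has one in
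which all cuts are eliminated, in any order, except for the delayed
cuts that are still waiting for a hypothesis to be proved.

\end{document}
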